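\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}

\title[Partial fractions and the Hecke group]{Partial fractions and the Hecke group:\\ short proofs of Mori's theorems on liftable braid factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori showed that Hironaka's generalized lantern relations are lifts of positive factorizations of powers of the full twist, and that the Zariski pair of Artal, Carmona, Cogolludo and Marco gives two such factorizations with inequivalent lifts. We give elementary proofs of both theorems. For the first, we write the covering as an explicit sum of partial fractions. For the second, we replace Carmona's theorem and a computer calculation by a hand calculation in rank four. It rests on the fact that the Hecke group of the pentagon is discrete and its Galois conjugate is not.
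\end{abstract}

\maketitle

\section{Statements and comparison with earlier work}

Products of loops, braids and mapping classes are read from left to right. We write $\tau_a$ for the positive Dehn twist about a curve $a$.

\subsection{Liftable factorizations}
Let $P\to D$ be a simple branched covering of a disk. We call $P$ the \emph{page}. A \emph{chord} is an embedded arc $\delta$ that joins two branch points and misses the others. Over a small disk around $\delta$, the branched part of the covering is one annulus of degree two, two disks of degree two, or one disk of degree three. The \emph{exponent} $e(\delta)$ is $1$, $2$ or $3$, respectively.

Let $\sigma_\delta$ be the positive half-twist. Its least positive power that lifts to a homeomorphism fixing $\partial P$ is $\sigma_\delta^{e(\delta)}$ \cite{MP}. If $e(\delta)=1$, the lift is the twist about the core of the annulus. Otherwise it is supported in disks, and so is isotopic to the identity. A \emph{liftable factorization} of a braid writes it as a product of factors $\sigma_\delta^{e(\delta)}$. Its \emph{lifted factorization} is the list of twists given by the factors of exponent one.

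\subsection{Hironaka's factorization}
Let $\cL$ consist of $s\ge3$ real lines
\[
L_i:\ y=\ell_i(x)=\alpha_ix+\beta_i
\]
in $\C^2$, with distinct slopes and not all concurrent. Assume that the intersection points $p\in\cI$ have distinct $x$-coordinates $x_p$, and number them $p_1,\dots,p_{s'}$ from right to left. Put $S_p=\{i:p\in L_i\}$ and
\[
\nu_0=1,\qquad \nu_i=\#(\cI\cap L_i)-1\ge1\quad(1\le i\le s).
\]
For a large real $x_0$, Hironaka's surface is a large disk in the line $x=x_0$, with boundary $\partial_0$ and a hole $\partial_i$ around each $\ell_i(x_0)$. In a vertical line just to the right of $p$, draw a circle around the points $\ell_i(x)$ with $i\in S_p$. Transport it to $x_0$ along an arc in the upper half-plane, and call the result $a_p$. Hironaka's relation \cite[Theorem~1.2]{H} is
\begin{equation}\label{eq:H}
\prod_{c=0}^s\tau_{\partial_c}^{\nu_c}=\tau_{a_{p_{s'}}}\cdots\tau_{a_{p_1}}.
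\end{equation}

A positive half-integer $k$ is \emph{compatible} with $\cL$ if every $\nu_c$ divides $m=2k$. In that case put
\[
\lambda_c=m/\nu_c,\qquad d=\lambda_0+\dots+\lambda_s,\qquad n=d+s-1.
\]
A simple branched covering of $D$ has \emph{type $\lambda$} if its page is connected and planar, with boundary circles $\partial_0,\dots,\partial_s$ of degrees $\lambda_0,\dots,\lambda_s$. It has degree $d$ and, by Riemann--Hurwitz, $n$ branch points.

Let $X\to\PP^1$ be the blow-up of $\PP^2$ at $[0:1:0]$ and at $\cI$, fibered by $x$. Let $F_m$ be the Hirzebruch surface, with charts $(x,w)$ and $(1/x,\,w/x^m)$ and negative section $w=\infty$.

\subsection{The theorems}
The following are the two main theorems of Mori \cite{M}.

\begin{thmA}
Let $k$ be compatible with $\cL$ and let $m=2k$. There is a covering of type $\lambda$, unique up to isomorphism. For this covering, the $m$-th power $\tau_{\partial D}^m$ of the full twist has a liftable factorization $\cW$ with the following properties.
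\begin{enumerate}
\item The factors of exponent one correspond to the points of $\cI$. Under an identification of the page with Hironaka's surface that respects the labels $\partial_c$, the lifted factorization is \eqref{eq:H}.
\item The factors of exponents two and three correspond to the nodes and cusps of the branch curve $\cB$ of a finite morphism $X\to F_m$ over $\PP^1$ that extends the covering.
\end{enumerate}
Here $\cB$ is the branch locus with the negative section omitted. It is disjoint from that section, and its only singularities are ordinary nodes and cusps.
\end{thmA}

\begin{thmB}
Let $\cL^\pm$ be the eleven-line arrangements of \cite{ACCM}, in any real coordinates as above. The least compatible value is $k=30$. For this value, Theorem~A gives liftable factorizations $\cW^\pm$ of $\tau_{\partial D}^{60}$ for one covering of degree $224$ with $234$ branch points. Their lifted factorizations are not Hurwitz equivalent, even up to simultaneous conjugation by homeomorphisms of the page. In particular, $\cW^\pm$ are not Hurwitz equivalent, even up to simultaneous conjugation by braids that carry the covering to an isomorphic one.
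\end{thmB}

\subsection{What is new}
The only earlier proofs we know are those of \cite{M}.

For Theorem~A we keep Mori's plan, which is to map each fiber of $X$ to $\PP^1$ with poles on the lines. He obtains the map from cohomology vanishing on $X$. He proves genericity by a five-case count of jet conditions, with a separate argument in degree four. He then compares two boundary framings, using Hironaka's monodromy computation to fix a sign.

We write the map down in formula \eqref{eq:f}. Genericity then follows from transversality to the discriminant of one-variable polynomials. Framings are not needed, because a Dehn twist depends only on the isotopy class of its curve. Relation \eqref{eq:H} becomes a consequence of the proof.

Mori deduces Theorem~B from two substantial results. One is Carmona's theorem that braid monodromy determines the embedded topology of a plane curve \cite{Ca}. The other is the theorem of \cite{ACCM} that the pairs $(\PP^2,\cL^\pm)$ are not homeomorphic. That theorem rests on the topological invariance of nongeneric braid monodromy \cite{ACC} and on a GAP calculation in a group of order $58032\cdot10^6$. We use none of these results. They are replaced by Proposition~C, which is proved by hand in Section~\ref{sec:C} and appears to be new.

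Besides basic facts on branched coverings and Dehn twists, we use three classical results.
\begin{itemize}
\item \emph{Parametric transversality} \cite[Chapter~2, \S3]{GP}. If $\Psi\colon V\times M\to M'$ is a submersion, then for almost every $f\in V$ the map $\Psi(f,\cdot)$ is transverse to a given submanifold of $M'$.
\item \emph{The Zariski--van Kampen theorem} (see \cite{CS}). Let $P$ be Hironaka's surface, based on $\partial_0$. Then $\pi_1(\C^2\setminus\cL)$ is the quotient of $\pi_1(P)$ by the relations $\varphi(g)=g$, where $g\in\pi_1(P)$ and $\varphi$ lies in the group generated by the $\tau_{a_p}$.
\item \emph{Discreteness of the Hecke group} \cite{He}. For $\theta=2\cos(\pi/5)=(1+\sqrt5)/2$, the matrices $\left(\begin{smallmatrix}1&\theta\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ generate a discrete subgroup of $\mathrm{SL}_2(\R)$. Modulo $\pm1$ it is the $(2,5,\infty)$ triangle group.
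\end{itemize}

\section{Proof of Theorem A}

\subsection{Rational functions}\label{sec:rat}
Let $\Pi=\sum\lambda_cz_c$ be a nonzero effective divisor on $\PP^1$, and let $R(\Pi)$ be the space of rational functions with poles bounded by $\Pi$. By partial fractions, $R(\Pi)$ is spanned by the powers $u_c^r$ with $0\le r\le\lambda_c$, where $u_c$ is any M\"obius function with its pole at $z_c$.

We never count poles as critical points. A function of degree $d$ with $j$ distinct poles then has $d+j-2$ critical points, counted with multiplicity. Call it \emph{Morse} if they are nondegenerate and have distinct values.

Let $g$ be Morse with pole orders $\lambda_0,\dots,\lambda_s$, and let $D\subset\C$ be a large disk. Then $g^{-1}(D)$ is the sphere with a disk removed around each pole, and $g^{-1}(D)\to D$ has type $\lambda$. Along a path of such functions, the motion of the critical values extends to an isotopy supported in $D$. This lifts to an isotopy of the sphere that follows the poles. We call this \emph{transport}. It gives isomorphisms of coverings, so it preserves the exponents of chords. The core curve over a chord of exponent one moves continuously in the complement of the poles.

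Transport also gives the classical uniqueness statement. By the Riemann existence theorem, every covering of type $\lambda$ comes from a Morse function. The functions with pole orders $\lambda_0,\dots,\lambda_s$ are parametrized, through their poles and partial fractions, by a connected complex manifold. The Morse ones form the complement of an analytic subset, so any two of them are joined by a path of Morse functions.

\subsection{The map}
Put
\[
u_0=y,\qquad u_i=\frac{q_i(x)}{y-\ell_i(x)},\qquad q_i(x)=\prod_{p\in\cI\cap L_i}(x-x_p).
\]
Let $V$ be the vector space of functions
\begin{equation}\label{eq:f}
f=\sum_{c=0}^s\sum_{r=0}^{\lambda_c}\kappa_{c,r}(x)\,u_c^r,
\qquad \kappa_{c,r}\in\C[x],\quad \deg\kappa_{c,r}\le m-r\nu_c .
\end{equation}
Since $\lambda_c\nu_c=m$, the top coefficients $\kappa_{c,\lambda_c}$ are constants. Let $V^\circ\subset V$ be the set where they are all nonzero. We examine $f$ near the three kinds of fibers of $X$.

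\emph{Ordinary fibers.} Let $U=\C\setminus\{x_p:p\in\cI\}$. For $x\in U$ put $f_x=f(x,\cdot)$. By partial fractions, the linear map $f\mapsto f_x$ is onto $R(\Pi)$, where $\Pi$ has multiplicity $\lambda_0$ at $\infty$ and $\lambda_i$ at $\ell_i(x)$.

\emph{The fiber at infinity.} In the coordinates $\xi=1/x$ and $\eta=y/x$ we have
\[
\xi u_0=\eta,\qquad
\xi^{\nu_i}u_i=\frac{\prod_{p\in\cI\cap L_i}(1-x_p\xi)}{\eta-\alpha_i-\beta_i\xi}.
\]
By the degree bounds, $\xi^mf$ extends to $\xi=0$. Its value there is a function $f_\infty(\eta)$. The map $f\mapsto f_\infty$ is onto $R(\Pi)$, where the poles are now $\infty,\alpha_1,\dots,\alpha_s$.

\emph{The fiber over $x_p$.} Translate $p$ to the origin and put $z=x/y$. Near this fiber, $X$ is the surface $x=yz$ with $y,z\in\PP^1$. The fiber consists of the spheres $z=0$ and $y=0$. For $i\in S_p$,
\[
u_i=\frac{q_i(x)}{x}\cdot\frac{z}{1-\alpha_iz},
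\]
and the first factor is nonzero at $x=0$. For $i\notin S_p$, both $q_i(0)$ and $\ell_i(0)$ are nonzero. So for all small $x$, including $x=0$, each $u_c$ is a M\"obius function of $z$ (if $c\in S_p$) or of $y$ (otherwise), and is finite at $0$. The restrictions of $f$ to the two spheres are therefore
\[
w_p+Y_p(y)\quad\text{and}\quad w_p+Z_p(z),\qquad Y_p(0)=Z_p(0)=0,
\]
for a constant $w_p$. The poles with index in $S_p$ belong to $Z_p$, and the others to $Y_p$. As $f$ varies, $(Y_p,Z_p)$ runs over all pairs of functions that vanish at $0$ and have at most these poles.

These formulas show that, for $f\in V^\circ$, the pair $(x,f)$ is a morphism $X\to F_m$. It has poles of orders exactly $\lambda_c$ along $s+1$ disjoint sections. It is nonconstant on every component of every fiber, so it is finite. Its branch curve $\cB$ is the closure of
\[
\{(x,w)\in U\times\C: w\text{ is a critical value of }f_x\}.
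\]
The $n$ critical points of $f_x$ are the roots of $\partial_yf\cdot\prod_i(y-\ell_i(x))^{\lambda_i+1}$. This polynomial in $y$ has constant leading coefficient and is nonzero at the poles. So the critical values are finite and vary continuously with $x\in U$.

\subsection{Genericity}
\begin{lemma}\label{lem:gen}
Almost every $f\in V^\circ$ has the following properties.
\begin{enumerate}
\item[(a)] At each point $(x,w)\in\cB$ with $x\in U$, one of three cases occurs.
\begin{itemize}
\item The only multiple zero of $f_x-w$ is a double zero, and $\cB$ is locally the graph of a holomorphic function of $x$.
\item The multiple zeros are two double zeros, and $\cB$ is locally two such graphs crossing transversally.
\item The only multiple zero is a triple zero, and $\cB$ has an ordinary cusp with nonvertical tangent.
\end{itemize}
\item[(b)] The functions $f_\infty$, $Y_p$ and $Z_p$ are Morse. For each $p$, the critical values of $Y_p$ and $Z_p$ are all distinct and nonzero.
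\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the manifold of polynomials in $y$ of degree exactly $d$, stratified by the multiplicities of their roots. Near a polynomial whose distinct roots have multiplicities $d_1,d_2,\dots$, every polynomial is a constant times a product of factors
\[
(y-y_j)^{d_j}+b_{j,2}(y-y_j)^{d_j-2}+\dots+b_{j,d_j}.
\]
The factors are coprime, so the constant, the $y_j$ and the $b_{j,l}$ are local holomorphic coordinates on $\mathcal P$. The stratum is the set where all $b_{j,l}$ vanish.

Clearing denominators gives a map
\[
\Psi\colon V^\circ\times U\times\C\to\mathcal P,\qquad
\Psi(f,x,w)=(f_x-w)\prod_{i=1}^s(y-\ell_i(x))^{\lambda_i}.
\]
For fixed $(x,w)$, this formula defines an affine map of $V$ onto the polynomials of degree at most $d$. So $\Psi$ is a submersion, and for almost every $f$ the map $\Psi(f,\cdot,\cdot)$ is transverse to all strata. This means that the $b_{j,l}$ have independent differentials as functions of $(x,w)$. In particular $\sum_j(d_j-1)\le2$, which leaves the three cases in (a).

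A double zero is a nondegenerate critical point, so its critical value is holomorphic in $x$. With two double zeros, $b_{1,2}$ and $b_{2,2}$ are coordinates on the $(x,w)$-plane, and $\cB$ is $b_{1,2}b_{2,2}=0$. With a triple zero, $b_{1,2}$ and $b_{1,3}$ are coordinates, and $\cB$ is the cusp $4b_{1,2}^3+27b_{1,3}^2=0$. Near the triple zero, $f_x-w$ is a unit times the cubic factor. Differentiating in $w$ at that zero gives $\partial_wb_{1,3}\ne0$, so the tangent $db_{1,3}=0$ is not vertical. This proves (a).

Now apply the same argument to any fixed space $R(\Pi)$, with one pole placed at $\infty$. The only variable is $w$, so $\sum_j(d_j-1)\le1$. Thus almost every element of $R(\Pi)$ is Morse. Adding a constant preserves this property, so $f_\infty$, $Y_p$ and $Z_p$ are Morse for almost every $f$.

The numerators of $Y_p$ and $Z_p$ are arbitrary apart from one prescribed zero. They almost always have simple zeros, and then $0$ is not a critical value. For such a pair, $Y_p$ and $tZ_p$ share a critical value for only finitely many $t\in\C^*$. By Fubini's theorem, almost every pair shares none.
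\end{proof}

\subsection{The local braids}
Fix $f$ as in Lemma~\ref{lem:gen}. Let $\Sigma\subset\C$ consist of the $x_p$ and the $x$-coordinates of the nodes and cusps in (a). This set is finite because $\cB$ is algebraic. For $x\notin\Sigma$ the function $f_x$ is Morse, so a loop in $\C\setminus\Sigma$ gives a braid of its $n$ critical values.

\emph{Nodes and cusps.} Near a node or cusp over $x_*$, two critical values differ to leading order by a nonzero multiple of $x-x_*$ or $(x-x_*)^{3/2}$. The local braid is $\sigma_\delta^2$ or $\sigma_\delta^3$, where $\delta$ is the short segment joining them. Over a small disk around the limiting value, the branched part of the covering consists of two disks of degree two, or one disk of degree three. So the braid is $\sigma_\delta^{e(\delta)}$ in both cases. Several singular points in one fiber give commuting factors with disjoint supports.

\emph{The point $x_p$.} Use the coordinates $x=yz$ above. The functions $Y_p$ and $Z_p$ have $d+(s+1)-4=n-2$ critical points in total. By (b), these give $n-2$ disjoint holomorphic graphs in $\cB$ near $x=0$, all avoiding $w_p$.

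To find the other two critical values, write $f=w_p+ay+bz+\cdots$ near $y=z=0$. By (b), $ab\ne0$. Substitute $x=t^2$, $y=t\zeta$ and $z=t/\zeta$. Then
\begin{equation}\label{eq:J}
\frac{f-w_p}{t}=a\zeta+\frac b\zeta+O(t),
\end{equation}
holomorphically in $(t,\zeta)$ and uniformly for $\zeta$ in compact subsets of $\C^*$. The function $a\zeta+b/\zeta$ has two nondegenerate critical points, with values $\pm2\sqrt{ab}$. It maps an annulus with core $|\zeta|=|b/a|^{1/2}$ onto the disk of radius $3|ab|^{1/2}$ with degree two. The two critical points and the annulus persist for small $t$.

The symmetry $(t,\zeta)\mapsto(-t,-\zeta)$ exchanges the critical points. So the two remaining critical values are $w_p+\phi(\pm t)$, where $\phi(t)=2\sqrt{ab}\,t+O(t^2)$. They form a smooth branch of $\cB$, and they make one positive half-twist as $x$ circles $0$. The annulus shows that its chord has exponent one, with core curve isotopic to the circle $|y|=|bx/a|^{1/2}$. For small $x$, this circle encloses the points $\ell_i(x)=\alpha_ix$ with $i\in S_p$ and no others. It is therefore the circle used to define $a_p$.

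\emph{Infinity.} Since $f_\infty$ is Morse, the critical values for large $x$ are $x^m\omega_j(1/x)$, where $\omega_1,\dots,\omega_n$ are holomorphic and distinct at $0$. So the braid over a large circle is $\tau_{\partial D}^m$.

We have now described $\cB$ over all of $\PP^1$. It misses the negative section, and its only singularities are the nodes and cusps in (a).

\subsection{The factorization}
Take a real $x_0$ with $\Sigma\subset\{|x|<x_0\}$. Take a disk $D$ whose interior contains all critical values for $|x|\le x_0$. The covering $f_{x_0}^{-1}(D)\to D$ has type $\lambda$, and its page is Hironaka's surface.

Choose Hironaka's arcs from $x_0$ to the $x_p$ inside $|x|\le x_0$, disjoint except at $x_0$ and avoiding the rest of $\Sigma$. Add disjoint arcs to the remaining points of $\Sigma$. The circle $|x|=x_0$ is the product of the corresponding loops, taken in the counterclockwise order of the arcs at $x_0$. In this product the points of $\cI$ occur in the order $p_{s'},\dots,p_1$.

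Transport the local braids along the arcs. Exponents are preserved, so we obtain a liftable factorization $\cW$ of $\tau_{\partial D}^m$ satisfying (2). Transport carries the circle near $p$ to $a_p$, so the lifted factorization is $(\tau_{a_{p_{s'}}},\dots,\tau_{a_{p_1}})$.

Finally, represent $\tau_{\partial D}^m$ in a collar of $\partial D$. The collar of $\partial_c$ covers this collar with degree $\lambda_c$, so the lift makes $m/\lambda_c=\nu_c$ turns there. The product of the lifted factors is thus $\prod_c\tau_{\partial_c}^{\nu_c}$. This proves \eqref{eq:H} and Theorem~A. \qed

\section{Proof of Theorem B}

\subsection{The arrangements}
Let $\gamma=\gamma^\pm=(-1\pm\sqrt5)/2$, so that $\gamma^2+\gamma=1$. In the coordinates of \cite{ACCM}, the projective arrangement $\cL^\pm$ consists of the line at infinity $M_1$, four vertical lines $M_2,\dots,M_5$, and six graphs $L_1,\dots,L_5,N$. The table gives the equation of each graph, its slope, and its height on each vertical line.
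\[
\begin{array}{l|cccccc}
 & L_1 & L_2 & L_3 & L_4 & L_5 & N\\
y= & x & \gamma(x-1) & \gamma x+1 & 1 & 0 & -\gamma^2x-\gamma\\ \hline
M_1\ (\text{slope}) & 1&\gamma&\gamma&0&0&\gamma-1\\
M_2:\ x=0 & 0&-\gamma&1&1&0&-\gamma\\
M_3:\ x=1 & 1&0&\gamma+1&1&0&-1\\
M_4:\ x=-\gamma-1 & -\gamma-1&-\gamma-1&0&1&0&0\\
M_5:\ x=\gamma+2 & \gamma+2&1&\gamma+2&1&0&-\gamma-1
\end{array}
\]
Equal entries in a row indicate concurrent lines. The only intersection points not shown are the common point of the five $M_i$ and the double points $N\cap L_1$ and $N\cap L_4$. Theorem~A is applied after a projective change of coordinates, which affects neither the incidences nor the projective complements.

For $M_1,\dots,M_5,L_1,\dots,L_5,N$, the table gives
\[
(\nu_i)=(4,3,4,3,4,\ 5,4,4,5,4,\ 6)
\]
for both signs. The least common multiple is $m=60$, which gives $d=224$ and $n=234$. The two coverings have the same type, so they are isomorphic.

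Put $\cC^\pm=\cL^\pm\setminus\{N\}$ and $G^\pm=\pi_1(\PP^2\setminus\cC^\pm)$.

\begin{propC}
No isomorphism $G^+\to G^-$ sends a meridian of $L_j$ to a meridian of $L_j$ for each $j=1,\dots,5$.
\end{propC}

\subsection{Proposition C implies Theorem B}
Let $P^\pm$ be Hironaka's surfaces. Suppose that a homeomorphism $h\colon P^+\to P^-$ conjugates the first lifted factorization to one that is Hurwitz equivalent to the second.

As in \cite{M}, we first compare the products. Both equal $\prod_c\tau_{\partial_c}^{\nu_c}$, and the boundary twists are a basis of a free abelian group. So $h$ preserves the orientation and the exponents $\nu_c$. In particular it preserves $\partial_0$, the only circle with $\nu_c=1$, and $\partial_N$, the only one with $\nu_c=6$.

Hurwitz moves only permute the sets of holes enclosed by the twist curves. So the permutation of the eleven labels induced by $h$ preserves the family of sets $S_p$. It preserves $\{M_1,\dots,M_5\}$, the only set of size five, and $\{N,M_4,L_3,L_5\}$, the only set of size four. It also preserves $\{N,M_2,L_2\}$, the only triple containing $N$. Hence it fixes $M_4$, $M_2$ and $L_2$. The triples $\{M_4,L_2,L_1\}$ and $\{M_2,L_1,L_5\}$ show that it fixes $L_1$ and $L_5$. It then fixes $L_3$, and finally $L_4$.

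Isotope $h$ to match the base points on $\partial_0$. Hurwitz moves preserve the group generated by the factors. By the Zariski--van Kampen theorem, $h$ therefore induces an isomorphism between the groups of the affine complements. Putting back the line at infinity of that affine chart, and the line $N$, kills their meridians $\partial_0^{-1}$ and $\partial_N$. We obtain an isomorphism $G^+\to G^-$ that contradicts Proposition~C.

The last assertion of Theorem~B follows by lifting. A Hurwitz move on $\cW^\pm$ changes the lifted factorization by a Hurwitz move or not at all, and an isomorphism of coverings gives a homeomorphism of pages. \qed

\subsection{Proof of Proposition C}\label{sec:C}
Step~1 recomputes the braids found in \cite[\S4]{ACCM}. The matrices in Step~3 are familiar from Thurston's construction with two multitwists \cite{T} and from Veech's double pentagon \cite{V}; see also \cite{L}. No results of those papers are needed.

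\medskip\noindent\emph{Step 1: the fibration.}
In the coordinates of the table, $x$ makes $\PP^2\setminus\cC^\pm$ a fiber bundle over $\C$ minus four points. The fiber is $\C$ minus five points. The base is aspherical, so the fundamental group $K^\pm$ of the fiber is a normal subgroup of $G^\pm$. It is the normal closure of the meridians of the $L_j$. The conjugation action of $G^\pm$ on $K^\pm$ is generated by inner automorphisms and by the pure braids traced over loops in the base.

Let a real $x$ decrease from $+\infty$, and list the lines $L_j$ from top to bottom. The table gives
\begin{align*}
\cC^+:\quad&13245\xrightarrow{M_5}\mathbf{31425}\xrightarrow{M_3}34152\xrightarrow{M_2}43512\xrightarrow{M_4}45321,\\
\cC^-:\quad&14523\xrightarrow{M_3}\mathbf{41253}\xrightarrow{M_4}42135\xrightarrow{M_5}24315\xrightarrow{M_2}23451.
\end{align*}
For both signs, passing the four vertical lines along small upper half-circles gives the braids $A,B,A,B$, where
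\[
A=\sigma_1\sigma_3,\qquad B=\sigma_2\sigma_4 .
\]
Full circles give their squares. Take the boldface fibers as base fibers. Then each monodromy group contains $A^2$ and $B^2$ and is contained in $\langle A,B\rangle$.

We identify both $K^\pm$ with the free group $K$ on the standard generators $t_1,\dots,t_5$, numbered by position in the base fiber. The braid $\sigma_i$ acts by $t_i\mapsto t_it_{i+1}t_i^{-1}$ and $t_{i+1}\mapsto t_i$, fixing the other generators.

\medskip\noindent\emph{Step 2: a lattice.}
Let $\bar K$ be the quotient of $K$ by the squares of all words of odd length, and let $H\subset\bar K$ be the image of the words of even length. If $o$ is odd and $v$ is even, then $o^2=(ov)^2=1$ in $\bar K$, so $ovo^{-1}=v^{-1}$. Inversion is thus an automorphism of $H$, and $H$ is abelian. We write it additively.

The group $H$ is generated by $v_i=t_it_{i+1}$ for $1\le i\le4$. These elements form a basis. Indeed, $\bar K$ acts on $\Z^5$ with $t_i$ acting by $v\mapsto e_i-v$, and the $v_i$ act by independent translations. Counting each letter modulo $2$ embeds $H/2H$ in $(\Z/2)^5$.

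Inner automorphisms of $K$ act on $H$ by $\pm1$. The braid $\sigma_i$ acts by
\[
v_{i-1}\mapsto v_{i-1}-v_i,\qquad v_{i+1}\mapsto v_{i+1}+v_i,
\]
fixing the other basis vectors. This is the reduced Burau representation at $-1$. By Step~1, the image $\Gamma^\pm$ of $G^\pm$ in $\mathrm{GL}(H)$ satisfies
\[
\langle A^2,B^2\rangle\subset\Gamma^\pm\subset\langle-1,A,B\rangle .
\]

\medskip\noindent\emph{Step 3: two invariant planes.}
For each root $\theta$ of $\theta^2=\theta+1$, put
\[
a_\theta=v_1-\theta v_3,\qquad b_\theta=\theta v_2-v_4,\qquad H_\theta=\R a_\theta+\R b_\theta .
\]
Then $H\otimes\R$ is the direct sum of the two planes $H_\theta$. The formulas of Step~2 give
\[
Aa_\theta=a_\theta,\qquad Ab_\theta=b_\theta+\theta a_\theta,\qquad
Ba_\theta=a_\theta-\theta b_\theta,\qquad Bb_\theta=b_\theta .
\]
So both planes are invariant, and on $H_\theta$
\[
A=\begin{pmatrix}1&\theta\\0&1\end{pmatrix},\qquad
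B=\begin{pmatrix}1&0\\-\theta&1\end{pmatrix},\qquad
\operatorname{tr}(A^2B^2)=2-4\theta^2 .
\]
Each plane is irreducible under $\Gamma^\pm$, since $A^2$ and $B^2$ have no common eigenvector in it.

For $\theta=(1+\sqrt5)/2$, the matrices $-1$, $A$ and $B$ lie in the Hecke group. So $\Gamma^\pm$ has discrete image on this plane.

For $\theta=(1-\sqrt5)/2$, the trace of $A^2B^2$ is $2\sqrt5-4\in(-2,2)$, so this matrix is conjugate to a rotation. It has infinite order, because its Galois conjugate has trace $-2\sqrt5-4<-2$. So $\Gamma^\pm$ has nondiscrete image on this plane.

The two planes are therefore nonisomorphic irreducible representations of $\Gamma^\pm$. Hence they are its only invariant planes.

\medskip\noindent\emph{Step 4: reduction modulo two.}
Suppose that $\psi\colon G^+\to G^-$ matches the meridians of the $L_j$. Then $\psi(K^+)=K^-$. Inner automorphisms and pure braids act trivially on the abelianization of $K$. So on abelianizations, $\psi$ sends the generator belonging to $L_j$ to the generator belonging to $L_j$. In particular, $\psi$ preserves the parity of word length. It induces an element $g\in\mathrm{GL}(H)$ that conjugates $\Gamma^+$ to $\Gamma^-$.

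By Step~3, $g$ permutes the two planes, and discreteness prevents it from exchanging them. So $g$ commutes with the operator $T$ that acts on each $H_\theta$ as multiplication by $\theta$. This operator is integral:
\[
Tv_1=-v_3,\qquad Tv_2=v_2-v_4,\qquad Tv_3=v_3-v_1,\qquad Tv_4=-v_2,
\]
as one checks by applying these formulas to $a_\theta$ and $b_\theta$.

Now compare the orders $31425$ and $41253$. The lines $L_2,L_5$ occupy positions $4,5$ in the first and $3,4$ in the second. The lines $L_1,L_4$ occupy positions $2,3$ in the first and $2,1$ in the second. Counting letters modulo $2$ gives
\[
g(v_4)\equiv v_3,\qquad g(v_2)\equiv v_1\pmod{2H}.
\]
Hence
\[
v_1\equiv g(Tv_4)=T(g(v_4))\equiv Tv_3\equiv v_1+v_3\pmod{2H}.
\]
This is impossible, since $v_3$ is a basis vector of $H$. \qed

\begin{remark}
It is left open in \cite[\S4]{ACCM} whether some isomorphism $\psi\colon G^+\to G^-$ induces the identity on first homology. The proof above shows that none does. The image of $\psi(K^+)$ in the free group $G^-/K^-$ would be a finitely generated normal subgroup contained in the commutator subgroup. By Schreier's theorem, a finitely generated normal subgroup of infinite index in a free group is trivial. The same applies to $\psi^{-1}$, so $\psi(K^+)=K^-$. The abelianization of $K^\pm$ embeds in that of $G^\pm$, so Step~4 applies.
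\end{remark}

\end{document}
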